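# Type I parents of a braided subfactor from one trace identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böckenhauer and Evans showed that the coupling matrix of a braided subfactor has two type I parents, which come from intermediate subfactors and are linked by an isomorphism of fusion rules. We give a short proof, valid also for degenerate braidings and reducible subfactors. The key step takes the two partial traces of a single operator. It shows that a chiral sector is ambichiral exactly when a certain Gauss sum is nonzero. This sum is unchanged on passing to the intermediate subfactor.

## 1. The theorem and its earlier proofs

### Setting

Let $N\subset M$ be type III factors, with inclusion map $\iota$ and conjugate $\bar\iota$. Put $\gamma=\iota\bar\iota$ and $\theta=\bar\iota\iota$, and let $v\in\operatorname{Hom}(\mathrm{id},\gamma)$ be the canonical isometry. We write $\langle\rho,\sigma\rangle=\dim\operatorname{Hom}(\rho,\sigma)$, and $d_\rho$ for the statistical dimension.

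Let $\mathcal X$ be a finite system of irreducible endomorphisms of $N$, with the identity labelled $0$. Let $\mathcal C$ be the category of their finite direct sums. As in [BE, Assumption 2.1], we assume that $\mathcal C$ has a unitary braiding $\varepsilon=\varepsilon^+$ and that $\theta\in\mathcal C$. Put $\varepsilon^-(\lambda,\mu)=\varepsilon(\mu,\lambda)^*$.

For $\lambda\in\mathcal C$, the α-induced endomorphisms of $M$ are determined by
$$\alpha^\pm_\lambda|_N=\lambda,\qquad \alpha^\pm_\lambda(v)=\varepsilon^\pm(\lambda,\theta)^*v .$$
The *chiral system* $\mathcal X^\pm(M)$ consists of the irreducible subsectors of the $\alpha^\pm_\lambda$. The *ambichiral system* is $\mathcal X^0(M)=\mathcal X^+(M)\cap\mathcal X^-(M)$. For $\tau\in\mathcal X^0(M)$ and $\lambda\in\mathcal X$, put $b^\pm_{\tau\lambda}=\langle\tau,\alpha^\pm_\lambda\rangle$. The *coupling matrix* is
$$Z_{\lambda\mu}=\langle\alpha^+_\lambda,\alpha^-_\mu\rangle=\sum_\tau b^+_{\tau\lambda}b^-_{\tau\mu}.$$
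The subfactor is *chirally local* if $\varepsilon(\theta,\theta)v^2=v^2$.

With the trace recalled in §2, the statistics phases of $\lambda\in\mathcal X$ and $\tau\in\mathcal X^0(M)$ are defined by
$$d_\lambda\omega_\lambda=\operatorname{tr}\varepsilon(\lambda,\lambda),\qquad 
d_\tau\omega_\tau=\operatorname{tr}\big(s^*\alpha^-_\mu(t^*)\,\varepsilon(\lambda,\mu)\,\alpha^+_\lambda(s)t\big).\tag{1}$$
The second formula uses the relative braiding of [BE3], with isometries $t\in\operatorname{Hom}(\tau,\alpha^+_\lambda)$ and $s\in\operatorname{Hom}(\tau,\alpha^-_\mu)$. Put
$$Y_{\lambda\mu}=\sum_{\rho\in\mathcal X}\frac{\omega_\lambda\omega_\mu}{\omega_\rho}\langle\lambda\mu,\rho\rangle d_\rho,\qquad \Omega=\operatorname{diag}(\omega_\lambda),\qquad z=\sum_{\lambda\in\mathcal X} d_\lambda^2\omega_\lambda .$$
If $z\ne0$, put $S=Y/|z|$ and $T=e^{-i\arg(z)/3}\,\Omega$, for a fixed branch of $\arg$. The same formulas for $\mathcal X^0(M)$ define $Y^{\rm ext},\Omega^{\rm ext},z^{\rm ext},S^{\rm ext},T^{\rm ext}$.

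**Theorem** ([BE, Theorems 4.7, 5.5, 6.5, 6.6]). *Let $M_\pm=\sum_{\rho\in\mathcal X}N\operatorname{Hom}(\mathrm{id},\alpha^\pm_\rho)$.*

**(a)** *The $M_\pm$ are intermediate factors. The subfactors $N\subset M_\pm$ are irreducible and chirally local, and they have the same index.*

**(b)** *There are bijections $\vartheta_\pm:\mathcal X^0(M)\to\mathcal X^0(M_\pm)$ preserving the identity, fusion rules, dimensions and statistics phases. Hence they identify the extended $Y$- and $\Omega$-matrices, and the extended $S$- and $T$-matrices when these are defined.*

**(c)** *Let $\iota_\pm:N\to M_\pm$ be the inclusions. Then $b^\pm_{\tau\lambda}=\langle\bar\iota_\pm\vartheta_\pm(\tau)\iota_\pm,\lambda\rangle$. The coupling matrices of $N\subset M_\pm$ are of type I:*
$$Z^\pm_{\lambda\mu}=\sum_\tau b^\pm_{\tau\lambda}b^\pm_{\tau\mu}.$$
*They satisfy $Z^+_{\lambda0}=Z_{\lambda0}$ and $Z^-_{0\lambda}=Z_{0\lambda}$.*

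**(d)** *If $M_+=M_-$, then $\pi=\vartheta_+^{-1}\vartheta_-$ is a fusion rule automorphism with $\pi(0)=0$, and*
$$Z_{\lambda\mu}=\sum_\tau b^+_{\tau\lambda}b^+_{\pi(\tau)\mu}.$$

**(e)** *If $z\neq0$, then $z^{\rm ext}\ne0$, $S^{\rm ext}b^\pm=b^\pm S$ and $T^{\rm ext}b^\pm=b^\pm T$.*

### Earlier proofs

The main difficulty is (b). It is not hard to match $\mathcal X^+(M)$ with $\mathcal X^+(M_+)$. But being ambichiral also involves $\alpha^-$, whose intertwiner spaces can change on restriction to $M_+$. The following treatments are known.

1. **Counting.** Böckenhauer and Evans construct $M_\pm$ through the Galois correspondence of [ILP]. An operator computation shows that ambichiral sectors stay ambichiral, and a comparison of global indices gives surjectivity. That comparison uses Perron–Frobenius theory, an index formula from [BEK2], the modular invariance theorem [BEK1, Theorem 5.7], and Rehren's characterization of degenerate sectors. A general dimension formula for local modules of commutative algebras was recently proved in [SY].

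2. **Local modules.** Ostrik [O] put the theory in categorical form. Fröhlich, Fuchs, Runkel and Schweigert [FFRS, Theorem 5.20] identify the ambichiral category with the local modules over either centre of a Frobenius algebra. Their result needs no unitarity and gives ribbon equivalences. It rests on an extensive diagrammatic theory of centres and local induction.

3. **Non-degenerate braidings.** Here one can apply the classification of étale algebras in Deligne products [DNO, Theorem 3.6] to the full centre, which [BKL] relates to α-induction. Topological proofs of results on α-induction for modular categories, using alterfold TQFT, are given in [LMWW].

### What is new

The new contribution is the proof. It is built on the Gauss sums
$$G^\pm(\beta)=\sum_{\lambda\in\mathcal X}d_\lambda\omega_\lambda\langle\beta,\alpha^\pm_\lambda\rangle ,$$
and has two steps that I have not found in the literature.

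* We prove $G^+=G^-$ directly, by computing one trace in two ways (Lemma 2).
* We use this identity to recognize ambichiral sectors from the multiplicities of *one* induction alone (Corollary 4). This gives both directions of the correspondence in (b) at once.

The identity itself appears in [BE, Lemma 6.2]. There it is deduced from modular invariance and used only afterwards, to study $S$ and $T$.

We also construct $M_\pm$ directly. The proof therefore needs no Galois correspondence, global indices, Perron–Frobenius theory, modular invariance, module categories or Drinfeld centres. It uses only the basic facts in §2.

Several ingredients are borrowed, and are proved again here. The definition of $M_\pm$, the comparison of intertwiner spaces, Lemma 3 and the final calculation for (e) come from [BE]. The reciprocity (13) is [BE3, Proposition 3.3]. The idempotent in Lemma 1 is a version of the centre projections of [FFRS, BKLR]. For commutative algebras, testing locality by the twist goes back to [KO]; see also [NSW, §5].

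## 2. Basic facts

**Traces** [LRo]. We use Frobenius reciprocity and the additivity and multiplicativity of dimension. A morphism $\rho$ of finite dimension has a standard pair $R_\rho\in\operatorname{Hom}(\mathrm{id},\bar\rho\rho)$, $\bar R_\rho\in\operatorname{Hom}(\mathrm{id},\rho\bar\rho)$, with
$$\rho(R_\rho^*)\bar R_\rho=1,\qquad\bar\rho(\bar R_\rho^*)R_\rho=1,\qquad R_\rho^*R_\rho=\bar R_\rho^*\bar R_\rho=d_\rho .$$
The trace $\operatorname{tr}x=\bar R_\rho^*x\bar R_\rho$ on $\operatorname{End}(\rho)=\operatorname{Hom}(\rho,\rho)$ is positive. It satisfies $\operatorname{tr}(xy)=\operatorname{tr}(yx)$ for intertwiners in opposite directions. The trace of a projection is the dimension of the corresponding subsector.

An element $x\in\operatorname{End}(\rho\sigma)$ has the same trace as its *left* and *right partial traces*,
$$R_\rho^*\bar\rho(x)R_\rho\in\operatorname{End}(\sigma),\qquad \rho(\bar R_\sigma^*)\,x\,\rho(\bar R_\sigma)\in\operatorname{End}(\rho).$$
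For $\sigma\in\mathcal C$, both partial traces of $\varepsilon(\sigma,\sigma)$ equal the twist $\omega_\sigma$. This is the central unitary of $\operatorname{End}(\sigma)$ that acts as $\omega_\lambda$ on the $\lambda$-isotypic part.

**The generator $v$** [LRe]. Put $d=d_\iota$, so that $\bar R_\iota=\sqrt d\,v$, and write $R_\iota=\sqrt d\,w$. Then $vm=\gamma(m)v$ for $m\in M$, and $w^*v=w^*\gamma(v)=d^{-1}$. Hence $n\mapsto nv$ is a bijection $N\to M$, with σ-weakly continuous inverse $m\mapsto d\,w^*\gamma(m)$. Comparing coefficients of $v$ gives
$$\operatorname{Hom}(a,\iota\mu)=\operatorname{Hom}(\bar\iota a,\mu)\,v\tag{2}$$
for every morphism $a:N\to M$ and every $\mu\in\mathcal C$.

**α-induction** [LRe, BEK1]. For either sign,
$$\alpha_{\lambda\mu}=\alpha_\lambda\alpha_\mu,\qquad \operatorname{Hom}(\lambda,\mu)\subset\operatorname{Hom}(\alpha_\lambda,\alpha_\mu),\qquad d_{\alpha_\lambda}=d_\lambda .$$
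In particular, a standard pair for $\lambda$ is also one for $\alpha_\lambda$. For $x\in\operatorname{Hom}(\iota\lambda,\iota\mu)$ and $\rho\in\mathcal C$, we have
$$\varepsilon^\pm(\rho,\mu)\,\alpha^\pm_\rho(x)=x\,\varepsilon^\pm(\rho,\lambda).\tag{3}$$
Indeed, write $x=yv$ with $y\in\operatorname{Hom}(\theta\lambda,\mu)$. By naturality of the braiding, the left side is
$$y\,\varepsilon^\pm(\rho,\theta\lambda)\varepsilon^\pm(\rho,\theta)^*v=y\,\theta(\varepsilon^\pm(\rho,\lambda))v=x\,\varepsilon^\pm(\rho,\lambda).$$

**Intermediate factors.** If $N\subset P\subset M$ and $P$ is a factor, then $P$ is of type III and both inclusions have finite index. So $\theta_P=\bar\iota_P\iota_P$ is a subsector of $\theta$, and $N\subset P$ again satisfies our assumptions. Its canonical isometry $v_P$ lies in $\operatorname{Hom}(\iota,\iota\theta_P)$. Taking $x=v_P$ in (3) shows that the α-inductions for $N\subset P$ are the restrictions $\alpha^\pm_\lambda|_P$.

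## 3. A test for ambichirality

Let $\beta$ be a subsector of some $\alpha^+_\nu$ or $\alpha^-_\nu$. Then $\sigma=\bar\iota\beta\iota$ is a subsector of $\theta\nu$, so $\sigma\in\mathcal C$.

**Lemma 1.** *For each sign there is an idempotent $p^\pm\in\operatorname{End}(\sigma)$ such that*
$$p^\pm v=\alpha^\pm_\sigma(v^*)\,v\,\beta(v),\qquad \operatorname{Hom}(\beta,\alpha^\pm_\lambda)=\operatorname{Hom}(\sigma,\lambda)\,p^\pm v\quad(\lambda\in\mathcal C).$$

*Proof.* Drop the sign. The operator $u=\alpha_\sigma(v^*)v\beta(v)$ is a composite of intertwiners
$$\beta\to\beta\gamma\to\gamma\beta\gamma=\alpha_\sigma\gamma\to\alpha_\sigma .$$
Hence $\operatorname{Hom}(\sigma,\lambda)u\subset\operatorname{Hom}(\beta,\alpha_\lambda)$. Also $u=pv$ with $p\in\operatorname{End}(\sigma)$, by (2).

Conversely, let $q\in\operatorname{Hom}(\beta,\alpha_\lambda)$. By (2), $q=yv$ with $y\in\operatorname{Hom}(\sigma,\lambda)$. Then
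$$yu=\alpha_\lambda(v^*)\,q\,\beta(v)=\alpha_\lambda(v^*v)\,q=q .$$
The case $q=u$, $y=p$ gives $p^2=p$. ∎

**Lemma 2 (trace identity).** $G^+(\beta)=G^-(\beta)$.

*Proof.* Put
$$l=\gamma(v)\in\operatorname{Hom}(\sigma,\theta\sigma),\qquad r=\gamma\beta(v)\in\operatorname{Hom}(\sigma,\sigma\theta),$$
so that $vv=lv$ and $v\beta(v)=rv$. We show that both sums equal the trace of $\varepsilon(\sigma,\sigma)rr^*\in\operatorname{End}(\sigma\sigma)$.

By Lemma 1, $p^\pm$ has rank $\langle\beta,\alpha^\pm_\lambda\rangle$ in the $\lambda$-block of $\operatorname{End}(\sigma)$. Therefore
$$\operatorname{tr}(\omega_\sigma p^+)=G^+(\beta),\qquad \operatorname{tr}(\omega_\sigma^*p^-)=\overline{G^-(\beta)}.$$
Any $f\in\operatorname{End}(\sigma)$ commutes with $\alpha^\pm_\sigma(v^*)=v^*\varepsilon^\pm(\sigma,\theta)$, so
$$v^*(fp^\pm)v=v^*v^*\varepsilon^\pm(\sigma,\theta)f\,v\beta(v)=v^*\big(l^*\varepsilon^\pm(\sigma,\theta)fr\big)v .$$
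On $\operatorname{End}(\sigma)$, the map $x\mapsto d\,v^*xv$ is the left partial trace over $\bar\iota$. Hence $fp^\pm$ and $l^*\varepsilon^\pm(\sigma,\theta)fr$ have the same trace. Take $f=\omega_\sigma$ for the upper sign. For the lower sign, take $f=\omega_\sigma^*$ and pass to adjoints. This gives
$$G^+(\beta)=\operatorname{tr}\big(l^*\varepsilon(\sigma,\theta)\,\omega_\sigma r\big),\qquad G^-(\beta)=\operatorname{tr}\big(r^*\omega_\sigma\,\varepsilon(\theta,\sigma)\,l\big).\tag{4}$$

Now apply $\gamma\beta$ to $vv^*=\gamma(v^*)v=v^*\gamma(v)$. We obtain
$$rr^*=\sigma(l^*)\,r=r^*\sigma(l).$$
Using these two factorizations and naturality of the braiding,
$$\varepsilon(\sigma,\sigma)rr^*=l^*\varepsilon(\sigma,\theta\sigma)\,r=l^*\,\theta(\varepsilon(\sigma,\sigma))\,\varepsilon(\sigma,\theta)\,r,\tag{5}$$
$$\varepsilon(\sigma,\sigma)rr^*=\sigma(r^*)\,\varepsilon(\sigma\theta,\sigma)\,\sigma(l)=\sigma(r^*)\,\varepsilon(\sigma,\sigma)\,\sigma\big(\varepsilon(\theta,\sigma)\,l\big).\tag{6}$$
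The right partial trace of (5) is $l^*\theta(\omega_\sigma)\varepsilon(\sigma,\theta)r=l^*\varepsilon(\sigma,\theta)\omega_\sigma r$. The left partial trace of (6) is $r^*\omega_\sigma\varepsilon(\theta,\sigma)l$. These are the two operators in (4), so their traces agree. ∎

**Lemma 3.** *Let $\lambda,\mu\in\mathcal X$, and let $\tau$ be an irreducible subsector of both $\alpha^+_\lambda$ and $\alpha^-_\mu$. Then $\omega_\lambda=\omega_\tau=\omega_\mu$.*

*Proof.* The operator $c=\varepsilon(\lambda,\mu)$ lies in $\operatorname{Hom}(\alpha^+_\lambda\alpha^-_\mu,\alpha^-_\mu\alpha^+_\lambda)$. The intertwining relation is clear on $N$. On $v$, it follows from (3) applied to $\alpha^+_\lambda(v)\in\operatorname{Hom}(\iota\lambda,\iota\lambda\theta)$:
$$\alpha^-_\mu\alpha^+_\lambda(v)\,c=\varepsilon(\lambda\theta,\mu)\,\alpha^+_\lambda(v)=c\,\alpha^+_\lambda\big(\varepsilon(\theta,\mu)v\big)=c\,\alpha^+_\lambda\alpha^-_\mu(v).$$

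With $s,t$ as in (1), put $q=st^*\in\operatorname{Hom}(\alpha^+_\lambda,\alpha^-_\mu)$ and $k=\alpha^+_\lambda(q)q^*=q^*\alpha^-_\mu(q)$. By (1) and cyclicity, $d_\tau\omega_\tau=\operatorname{tr}(ck)=\operatorname{tr}(kc)$. By (3),
$$ck=q\,\varepsilon(\lambda,\lambda)\,q^*,\qquad kc=q^*\varepsilon(\mu,\mu)\,q .$$
Their right partial traces are $\omega_\lambda ss^*$ and $\omega_\mu tt^*$. These have traces $\omega_\lambda d_\tau$ and $\omega_\mu d_\tau$. ∎

**Corollary 4.** *A sector $\beta\in\mathcal X^\pm(M)$ is ambichiral if and only if $G^\pm(\beta)\ne0$.*

*Proof.* If $\beta$ is ambichiral, Lemma 3 gives
$$G^\pm(\beta)=\omega_\beta\sum_\lambda d_\lambda b^\pm_{\beta\lambda}\ne0.\tag{7}$$
Otherwise every term of $G^\mp(\beta)$ vanishes, so $G^\pm(\beta)=0$ by Lemma 2. ∎

## 4. Proof of the theorem

In Steps 1–3, fix one sign. Write $\alpha=\alpha^\pm$ and $P=M_\pm$ for that sign.

### Step 1. The intermediate factor

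Apply Lemma 1 with $\beta=\mathrm{id}$ and $\sigma=\theta$, and put $u=pv\in\operatorname{Hom}(\mathrm{id},\alpha_\theta)$. The lemma gives $\operatorname{Hom}(\mathrm{id},\alpha_\rho)\subset Nu$ for all $\rho\in\mathcal C$. Decomposing $\theta$ into irreducibles shows that $u\in P$. Thus
$$P=Nu=\{nv: n\in N,\ np=n\}.$$
This space is σ-weakly closed and contains $N$. It is an algebra, since $un=\theta(n)u$ and $u^2\in\operatorname{Hom}(\mathrm{id},\alpha_{\theta\theta})\subset Nu$.

We claim that
$$P\cap\operatorname{Hom}(\iota\lambda,\iota\mu)=\operatorname{Hom}(\alpha_\lambda,\alpha_\mu)\qquad(\lambda,\mu\in\mathcal C).\tag{8}$$
By (2), an element of the left side is $yv$ with $y\in\operatorname{Hom}(\theta\lambda,\mu)$ and $yp=y$. It therefore equals $yu$, which intertwines $\alpha_\lambda$ with $\alpha_\mu$. Conversely, any $x\in\operatorname{Hom}(\alpha_\lambda,\alpha_\mu)$ satisfies
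$$x=\mu(R_\lambda^*)\,x\bar R_\lambda\in N\operatorname{Hom}(\mathrm{id},\alpha_{\mu\bar\lambda})\subset P .$$
This proves (8).

By (8), $u^*\in P$, so $P$ is a von Neumann algebra. Taking $\lambda=\mu=\mathrm{id}$ gives $N'\cap P=\mathbb C$. So $P$ is a factor and $N\subset P$ is irreducible.

Again by (8), $v_P\in\operatorname{Hom}(\mathrm{id},\alpha_{\theta_P})$. Hence
$$v_P^2=\alpha_{\theta_P}(v_P)\,v_P=\varepsilon(\theta_P,\theta_P)^{\mp1}v_P^2,\tag{9}$$
which is chiral locality.

### Step 2. The bijections

Write $\tilde\alpha_\lambda=\alpha_\lambda|_P$. By (8),
$$\operatorname{Hom}(\alpha_\lambda,\alpha_\mu)\subset\operatorname{Hom}(\tilde\alpha_\lambda,\tilde\alpha_\mu)\subset P\cap\operatorname{Hom}(\iota\lambda,\iota\mu)=\operatorname{Hom}(\alpha_\lambda,\alpha_\mu),\tag{10}$$
so all these spaces are equal.

A nonzero projection $f\in\operatorname{End}(\alpha_\lambda)$ thus defines a subsector $[f]_M$ of $\alpha_\lambda$ and a subsector $[f]_P$ of $\tilde\alpha_\lambda$. All subsectors arise in this way. For another projection $g\in\operatorname{End}(\alpha_\mu)$, the following formulas hold over both $M$ and $P$:
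$$\langle[f],[g]\rangle=\dim\big(g\operatorname{Hom}(\alpha_\lambda,\alpha_\mu)f\big),\qquad [f][g]=[f\alpha_\lambda(g)],\qquad d_{[f]}=\bar R_\lambda^*f\bar R_\lambda .$$
Hence $[f]_M\mapsto[f]_P$ gives a well-defined bijection $\vartheta_\pm:\mathcal X^\pm(M)\to\mathcal X^\pm(P)$. It preserves the identity, fusion rules and dimensions, and
$$\langle\vartheta_\pm(\beta),\tilde\alpha_\lambda\rangle=\langle\beta,\alpha_\lambda\rangle.\tag{11}$$

By (11), $\beta$ and $\vartheta_\pm(\beta)$ have the same Gauss sum $G^\pm$. Apply Corollary 4 to both $N\subset M$ and $N\subset P$: the sector $\beta$ is ambichiral if and only if $\vartheta_\pm(\beta)$ is. In that case their phases agree, by (11) and Lemma 3. This proves (b).

### Step 3. The type I formula

Let $\delta$ be either sign, independently of the sign fixed above, and put $\tilde\alpha^\delta_\lambda=\alpha^\delta_\lambda|_P$. By (9), $v_P^2$ is fixed by both $\varepsilon(\theta_P,\theta_P)$ and its inverse. Since $P=Nv_P$, this gives $v_P\in\operatorname{Hom}(\mathrm{id},\tilde\alpha^\delta_{\theta_P})$. So (2), applied to $N\subset P$, yields
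$$\operatorname{Hom}(\iota_P\nu,\iota_P\lambda)=\operatorname{Hom}(\theta_P\nu,\lambda)\,v_P\subset\operatorname{Hom}(\tilde\alpha^\delta_\nu,\tilde\alpha^\delta_\lambda).\tag{12}$$

Let $\tau\in\mathcal X^0(M)$ and $\tilde\tau=\vartheta_\pm(\tau)$. As $\tilde\tau$ is ambichiral, there is an isometry $t\in\operatorname{Hom}(\tilde\tau,\tilde\alpha^\delta_\nu)$ for some $\nu$. If $q\in\operatorname{Hom}(\tilde\tau\iota_P,\iota_P\lambda)$, then (12) applies to $qt^*$, so $q=(qt^*)t\in\operatorname{Hom}(\tilde\tau,\tilde\alpha^\delta_\lambda)$. The reverse inclusion is immediate. With Frobenius reciprocity and (11), we obtain
$$\langle\tilde\tau,\tilde\alpha^+_\lambda\rangle=\langle\tilde\tau,\tilde\alpha^-_\lambda\rangle=\langle\bar\iota_P\tilde\tau\iota_P,\lambda\rangle=b^\pm_{\tau\lambda}.\tag{13}$$

Summing over $\mathcal X^0(P)=\vartheta_\pm(\mathcal X^0(M))$ gives
$$Z^\pm_{\lambda\mu}=\sum_{\tilde\tau}\langle\tilde\tau,\tilde\alpha^+_\lambda\rangle\langle\tilde\tau,\tilde\alpha^-_\mu\rangle=\sum_\tau b^\pm_{\tau\lambda}b^\pm_{\tau\mu}.$$
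Since $b^\pm_{\tau0}=\delta_{\tau0}$, we have $Z^+_{\lambda0}=b^+_{0\lambda}=Z_{\lambda0}$ and $Z^-_{0\lambda}=b^-_{0\lambda}=Z_{0\lambda}$. This proves (c).

If $M_+=M_-$, then $\vartheta_-(\tau)=\vartheta_+(\pi(\tau))$, so (13) gives $b^-_{\tau\mu}=b^+_{\pi(\tau)\mu}$. Together with (b), this proves (d).

### Step 4. The index and the matrices $S$ and $T$

By (13),
$$\sum_\lambda d_\lambda b^\pm_{\tau\lambda}=d_{\bar\iota_\pm\vartheta_\pm(\tau)\iota_\pm}=[M_\pm:N]\,d_\tau .$$
So (7) reads $G^\pm(\tau)=[M_\pm:N]\,d_\tau\omega_\tau$. By Lemma 2, the two indices have a common value $D$. This completes (a).

Since $G^\pm$ vanishes on all other chiral sectors, we have an identity of formal linear combinations of sectors:
$$\sum_{\rho\in\mathcal X}d_\rho\omega_\rho[\alpha^\pm_\rho]=D\sum_{\tau\in\mathcal X^0(M)}d_\tau\omega_\tau[\tau].\tag{14}$$
Taking dimensions gives $z=Dz^{\rm ext}$.

Fix either sign and drop it. Lemma 3 says that $\omega_\tau b_{\tau\lambda}=b_{\tau\lambda}\omega_\lambda$, that is, $\Omega^{\rm ext}b=b\,\Omega$. Using this, Frobenius reciprocity and the complex conjugate of (14), we compute
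$$\begin{aligned}
(bY)_{\tau\mu}
&=\omega_\tau\omega_\mu\sum_{\rho,\lambda}d_\rho\bar\omega_\rho\,\langle\tau,\alpha_\lambda\rangle\langle\lambda,\rho\bar\mu\rangle
=\omega_\tau\omega_\mu\sum_\rho d_\rho\bar\omega_\rho\,\langle\tau\alpha_\mu,\alpha_\rho\rangle\\
&=D\,\omega_\tau\omega_\mu\sum_{\tau''}d_{\tau''}\bar\omega_{\tau''}\,\langle\alpha_\mu,\bar\tau\tau''\rangle\\
&=D\sum_{\tau',\tau''}\frac{\omega_\tau\omega_{\tau'}}{\omega_{\tau''}}\langle\tau\tau',\tau''\rangle\,d_{\tau''}\,b_{\tau'\mu}
=D\,(Y^{\rm ext}b)_{\tau\mu}.
\end{aligned}$$
Here $\tau'$ and $\tau''$ run over $\mathcal X^0(M)$. All irreducible subsectors of $\bar\tau\tau''$ are ambichiral, because both chiral systems are closed under conjugation and fusion.

If $z\ne0$, then $|z|=D|z^{\rm ext}|$ and $\arg z=\arg z^{\rm ext}$. The relations $bY=DY^{\rm ext}b$ and $b\,\Omega=\Omega^{\rm ext}b$ now give (e). ∎

## 5. Two by-products

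**Modular invariance.** We have $Z=(b^+)^{\mathsf T}b^-$, and the matrices $Y$ and $Y^{\rm ext}$ of braided systems are symmetric. Step 4 therefore gives
$$YZ=D\,(b^+)^{\mathsf T}Y^{\rm ext}b^-=ZY .$$
Lemma 3 gives $\Omega Z=Z\Omega$. These relations, from [BEK1, Theorem 5.7], are an input to the original proof and a consequence of this one.

**Infinite systems.** Finiteness of $\mathcal X$ was used only for $z$ and for the calculations from (14) onwards. Each $G^\pm(\beta)$ is a finite sum by Lemma 1. So (a), (c), (d) and the first sentence of (b) also hold for infinite braided systems with $\theta\in\mathcal C$.
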